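\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}

\newcommand{\ms}{\mathscr}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short proof that $\ms{K}_3$ implies Martin's axiom for $\omega_1$ dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peng proved that Martin's axiom for $\omega_1$ dense sets holds if every ccc poset has property K$_3$. We give a short, self-contained proof. The hypothesis is applied to one kind of auxiliary poset, and the generic filter is then built by a recursion of length $\omega$.
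\end{abstract}

\maketitle

\section{Introduction}

Martin's axiom grew out of the work of Solovay and Tennenbaum \cite{ST} on Suslin's problem. Its instance $\MA$ says that for any $\omega_1$ dense subsets of a ccc poset, some filter meets them all. A classical consequence is that ccc posets satisfy much stronger chain conditions, and one may ask which of these give the axiom back.

Call a subset of a poset \emph{$n$-linked} if any $n$ of its members have a common lower bound, and \emph{centered} if it is $n$-linked for all $n$. \emph{Property} K$_n$ says that each uncountable set of conditions contains an uncountable $n$-linked set. Following \cite{TV}, we write $\ms{K}_n$ for the statement that all ccc posets have property K$_n$.

Todorcevic and Velickovic \cite{TV} showed that $\MA$ holds if every uncountable ccc poset contains an uncountable centered set. Whether some $\ms{K}_n$ suffices was a long-standing problem (see the survey \cite{Bagaria}), which Peng solved in \cite{Peng}.

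\begin{thm}[Peng]\label{thm main}
$\ms{K}_3$ is equivalent to $\MA$.
\end{thm}

Peng's proof goes through several intermediate principles. Starting from $\mathfrak{b}>\omega_1$ \cite{Todorcevic86}, he derives $\mathfrak{t}>\omega_1$ from a coloring of triples. The theorems of Rothberger \cite{Rothberger} and Bell \cite{Bell} then give $\MA$ for $\sigma$-centered posets. This is applied to a forcing that codes the centered subsets of a $\sigma$-linked poset by a second coloring. Two theorems of \cite{TV}, both resting on minimal walks, complete the argument: the characterization of $\MA$ above, and the $\sigma$-linkedness of ccc posets of size $\omega_1$ under $\ms{K}_3$.

\subsection{A direct route from $\ms{K}_3$ to a generic filter}

Our proof uses none of these results. We write the ordering of $\omega_1$ as an increasing union of tree orders of finite height, and we consider monotone maps $f_n$ from the $n$th tree into ccc posets. Under $\ms{K}_3$ we show the following.
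\begin{enumerate}[($\bigstar$1)]
\item On some uncountable set, no $f_n$ takes three pairwise incompatible values.
\item On some uncountable set, infinitely many $f_n$ take pairwise compatible values.
\item Every ccc poset has a filter meeting $\omega_1$ given dense sets.
\end{enumerate}
Triples enter only in ($\bigstar$1), and ($\bigstar$2) follows from it by a simple case distinction. For ($\bigstar$3), we approximate the filter on the $n$th tree by a finite pattern indexed by heights. By ($\bigstar$1), only two copies of one pattern have to fit into the next pattern. By ($\bigstar$2), two copies are always compatible.

\subsection{Earlier work}

Two ideas are taken from \cite{Peng}. The first is to bound the width of a tower at every level by forcing with finite sets, and then to extract a single branch \cite[Subsection 3.2]{Peng}. Statements ($\bigstar$1) and ($\bigstar$2) are versions of this for arbitrary ccc posets. The second is to cover a set by two isomorphic pieces and project it into one of them \cite[Section 4]{Peng}. There the pieces are supplied by a forcing, whereas here they come from trees fixed in advance.

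Posets that bound the width of a tree go back to Todorcevic, as recalled in \cite[Subsection 3.2]{Peng}. A relative of ($\bigstar$1) is the theorem of Avil\'es and Todorcevic \cite{AT} that $\MA$ for $\sigma$-linked posets rules out triple gaps of $\omega_1$-generated ideals. Our trees are a weak form of well-known structures, namely Todorcevic's function $\rho$ \cite{Todorcevic87} and Velleman's $\omega$-morasses \cite{Velleman}.

\subsection{Contents and organization}

Section 2 proves two routine lemmas in ZFC. Section 3 proves ($\bigstar$1) and ($\bigstar$2), and Section 4 proves Theorem \ref{thm main}. Section 5 records what else the argument gives.

\section{Preliminary}

We write \emph{linked} for 2-linked, K for K$_2$, and $f[X]$ for the image of $X$ under $f$. Property K applies equally to uncountable indexed families, with repetitions allowed. Applying it one coordinate at a time shows that it is preserved by finite products. So under $\ms{K}_3$, every finite power of a ccc poset is ccc.

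We order $\omega^{<\omega}$ by reverse extension. This poset is countable, hence ccc, and two sequences are compatible iff one is an initial segment of the other.

\begin{lem}\label{lem trees}
There are sets $F_n(\beta)\subseteq\omega_1$, for $n<\omega$ and $\beta<\omega_1$, with the following properties.
\begin{enumerate}[{\rm (F1)}]
\item $\max F_n(\beta)=\beta$ and $|F_n(\beta)|\leq n+1$.
\item If $\alpha\in F_n(\beta)$, then $F_n(\alpha)=F_n(\beta)\cap(\alpha+1)$.
\item $F_0(\beta)\subseteq F_1(\beta)\subseteq\cdots$, and the union of these sets is $\beta+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed by recursion on $\beta$, also ensuring that $n-|F_n(\beta)|\to\infty$ as $n\to\infty$. Let $F_n(0)=\{0\}$. For $\beta>0$, take $\beta_0\leq\beta_1\leq\cdots<\beta$ with $\bigcup_i(\beta_i+1)=\beta$. Choose $n_0<n_1<\cdots$ so that
\[\beta_i\in F_{n_{i+1}}(\beta_{i+1})\quad\text{and}\quad |F_n(\beta_i)|\leq n-i\ \text{ for all }n\geq n_i.\]
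Put $F_n(\beta)=\{\beta\}$ for $n<n_0$, and $F_n(\beta)=F_n(\beta_i)\cup\{\beta\}$ for $n_i\leq n<n_{i+1}$. Then (F1), (F2) and the extra requirement are immediate. The sets $F_n(\beta)$ increase with $n$ because $F_n(\beta_i)\subseteq F_n(\beta_{i+1})$ for $n\geq n_{i+1}$. For the same reason $F_n(\beta)\supseteq F_n(\beta_i)$ for all $n\geq n_i$, which gives (F3).
\end{proof}

Fix such sets. For each $n$, the relation $\alpha\in F_n(\beta)$ is a tree order on $\omega_1$, in which $\beta$ has \emph{height}
\[h_n(\beta)=|F_n(\beta)|-1\leq n.\]
By (F2), $h_n$ maps $F_n(\beta)$ increasingly onto $\{0,\dots,h_n(\beta)\}$. A sequence indexed by $F_n(\beta)$ is always listed in increasing order of its indices.

Next we put $\MA$ in a convenient form. The reduction is standard (compare \cite[Chapter II]{Kunen}).

\begin{defn}
A \emph{choice poset} is a nonempty family $\bs$ of finite partial functions from $\omega_1$ to $\omega$, ordered by reverse inclusion, such that
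\begin{itemize}
\item every restriction of a member of $\bs$ is in $\bs$;
\item for all $s\in\bs$ and $\xi<\omega_1$, some $t\supseteq s$ in $\bs$ has $\xi\in\dom(t)$.
\end{itemize}
A \emph{solution} of $\bs$ is a function $g:\omega_1\to\omega$ whose finite restrictions all lie in $\bs$.
\end{defn}

Note that $s,t\in\bs$ are compatible iff $s\cup t\in\bs$.

\begin{lem}\label{lem reduction}
If every ccc choice poset has a solution, then $\MA$ holds.
\end{lem}

\begin{proof}
Let $\pp$ be ccc and let $D_\xi$ $(\xi<\omega_1)$ be dense. Closing off, we find $\pp'\subseteq\pp$ of size at most $\omega_1$ in which every $D_\xi\cap\pp'$ is dense and compatibility is the same as in $\pp$. Then $\pp'$ is ccc and its filters generate filters of $\pp$. So we may assume that $|\pp|\leq\omega_1$, and hence that the $D_\xi$ include all the dense sets
\[D_{p,q}=\{r: r\leq p,q,\text{ or $r$ is incompatible with $p$ or with $q$}\}.\]

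For each $\xi$, list without repetition a maximal antichain $\{d_{\xi,k}:k<k_\xi\}$ of $\pp$ contained in $D_\xi$, where $k_\xi\leq\omega$. Let $\bs$ consist of the finite partial functions $s$ such that $s(\xi)<k_\xi$ for $\xi\in\dom(s)$ and $\{d_{\xi,s(\xi)}:\xi\in\dom(s)\}$ has a lower bound $p_s$. Since the antichains are maximal, $\bs$ is a choice poset. If $p_s$ and $p_t$ are compatible, then $s\cup t$ is a function and belongs to $\bs$. So $\bs$ is ccc.

For a solution $g$, the set $L=\{d_{\xi,g(\xi)}:\xi<\omega_1\}$ is centered and meets every $D_\xi$. If $p,q\in L$, then any member of $L\cap D_{p,q}$ lies below both. So the upward closure of $L$ is the required filter.
\end{proof}

\section{Monotone maps into ccc posets}

In this section we assume $\ms{K}_3$, and we fix an uncountable $\Gamma\subseteq\omega_1$ and an infinite $A\subseteq\omega$.

\begin{defn}
A \emph{monotone system} on $(\Gamma,A)$ is a sequence of maps $f_n:\Gamma\to\pp_n$ $(n\in A)$ into ccc posets such that $f_n(\beta)\leq f_n(\alpha)$ whenever $\alpha,\beta\in\Gamma$ and $\alpha\in F_n(\beta)$.
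\end{defn}

\begin{lem}\label{lem width}
For every monotone system on $(\Gamma,A)$, there is an uncountable $X\subseteq\Gamma$ such that no $f_n[X]$ contains three pairwise incompatible conditions.
\end{lem}

\begin{proof}
Let $\qq$, ordered by reverse inclusion, consist of the nonempty finite $a\subseteq\Gamma$ with the following property.
\begin{itemize}
\item For each $n\in A$ there are $r^0_{a,n},r^1_{a,n}\in\pp_n$ such that every member of $f_n[a]$ is $\geq r^0_{a,n}$ or $\geq r^1_{a,n}$.
\end{itemize}
We check that $\qq$ has property K. Given uncountably many $a\in\qq$, we may assume by (F3) that one $N$ satisfies $a\subseteq F_N(\max a)$ for all of them. Each $\pp_n$ has property K. So after shrinking the family at most $2N$ more times, $r^i_{a,n}$ and $r^i_{a',n}$ are compatible for all its members $a,a'$, all $i<2$ and all $n\in A\cap N$.

Then $a\cup a'\in\qq$. For $n<N$, the two witnesses are common lower bounds of $r^i_{a,n}$ and $r^i_{a',n}$, for $i=0,1$. For $n\geq N$, they are $f_n(\max a)$ and $f_n(\max a')$.

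All singletons from $\Gamma$ belong to $\qq$. By $\ms{K}_3$, there is an uncountable $X\subseteq\Gamma$ such that any three of its elements lie in one $a\in\qq$. For each $n$, two of their three values under $f_n$ lie above the same $r^i_{a,n}$, and so are compatible.
\end{proof}

\begin{lem}\label{lem linked}
For every monotone system on $(\Gamma,A)$, there are an uncountable $\Gamma'\subseteq\Gamma$ and an infinite $A'\subseteq A$ such that $f_n[\Gamma']$ is linked for all $n\in A'$.
\end{lem}

\begin{proof}
Take $X$ from Lemma \ref{lem width}. For $\alpha\in X$, let
\[B_\alpha=\{n\in A: f_n(\alpha)\text{ is incompatible with some member of }f_n[X]\}.\]

\textbf{Case 1.} Every $B_\alpha$ is finite. Choose $k$ such that $\Gamma'=\{\alpha\in X:B_\alpha\subseteq k\}$ is uncountable, and let $A'=A\setminus k$.

\textbf{Case 2.} Some $B_\alpha$ is infinite. By (F3), choose $k$ such that $\Gamma'=\{\beta\in X:\alpha\in F_k(\beta)\}$ is uncountable, and let $A'=B_\alpha\setminus k$. For $n\in A'$, some $r\in f_n[X]$ is incompatible with $f_n(\alpha)$. By monotonicity, $r$ is incompatible with every member of $f_n[\Gamma']$. Two incompatible members of $f_n[\Gamma']$, together with $r$, would therefore contradict the choice of $X$.
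\end{proof}

In particular, we can make any labels depend on the height alone.

\begin{cor}\label{cor labels}
Let $\ell_n:\omega_1\to\omega$ for $n\in A$. There are an uncountable $\Gamma'\subseteq\Gamma$, an infinite $A'\subseteq A$ and sequences $\lambda_n\in\omega^{<\omega}$ such that
\[\ell_n(\xi)=\lambda_n(h_n(\xi))\quad\text{whenever $n\in A'$, $\beta\in\Gamma'$ and $\xi\in F_n(\beta)$}.\]
\end{cor}

\begin{proof}
By (F2), the maps $f_n(\beta)=\langle\ell_n(\xi):\xi\in F_n(\beta)\rangle\in\omega^{<\omega}$ form a monotone system. Apply Lemma \ref{lem linked}. For $n\in A'$, the set $f_n[\Gamma']$ is a chain of sequences of length at most $n+1$. Let $\lambda_n$ be the longest of them.
\end{proof}

\section{$\ms{K}_3$ implies $\MA$}

\begin{prop}\label{prop solution}
Assume $\ms{K}_3$. Then every ccc choice poset $\bs$ has a solution.
\end{prop}

\begin{proof}
In four steps we choose uncountable sets $\Gamma_1\supseteq\Gamma_2\supseteq\Gamma_3\supseteq X$ and infinite sets $A_1\supseteq A_2\supseteq A_3$. The fifth step builds the solution.\medskip

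\textbf{Step 1.} \emph{Finitely many patterns suffice.}

For given $n$ and $\beta$, only finitely many $s\in\bs$ have domain contained in $F_n(\beta)$ and values $\leq n$. Extend each of them to a member of $\bs$ with domain $F_n(\beta)$, and let $\ell_n(\beta)<\omega$ bound the values of these extensions. Corollary \ref{cor labels} gives $\Gamma_1$ and $A_1$ such that $\ell_n[\Gamma_1]$ has a maximum $b_n$ for each $n\in A_1$. Thinning out $A_1$, we may assume that $b_m\leq n$ for all $m<n$ in $A_1$.

For $n\in A_1$, let $U_n$ be the finite set of \emph{patterns} $u:\{0,\dots,n\}\to\{0,\dots,b_n\}$. For $u\in U_n$ and $\beta<\omega_1$, put
\[u*\beta=(u\circ h_n)\upharpoonright F_n(\beta).\]
If $\alpha\in F_n(\beta)$, then $u*\alpha$ is an initial segment of $u*\beta$. Every function from $F_n(\beta)$ to $\{0,\dots,b_n\}$ has the form $u*\beta$, so we have the following.
\begin{enumerate}
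\item Let $n\in A_1$ and $\beta\in\Gamma_1$. If $s\in\bs$ has domain contained in $F_n(\beta)$ and values $\leq n$, then $s\subseteq u*\beta\in\bs$ for some $u\in U_n$.
\end{enumerate}\medskip

\textbf{Step 2.} \emph{Two copies of a pattern are compatible.}

For $n\in A_1$, the finite power $\bs^{U_n}$ is ccc. Define $f_n:\Gamma_1\to\bs^{U_n}$ by letting $f_n(\beta)(u)$ be the longest initial segment of $u*\beta$ that belongs to $\bs$. These maps form a monotone system. Lemma \ref{lem linked} gives $\Gamma_2$ and $A_2$ with the following property.
\begin{enumerate}\setcounter{enumi}{1}
\item Let $n\in A_2$, $u\in U_n$ and $\alpha,\beta\in\Gamma_2$. If $u*\alpha$ and $u*\beta$ are in $\bs$, then so is their union.
\end{enumerate}\medskip

\textbf{Step 3.} \emph{Height determines type.}

For $m<n$, the position of $F_m(\gamma)$ inside $F_n(\gamma)$ is described by the sequence
\[\sigma_{m,n}(\gamma)=\langle h_n(\xi):\xi\in F_m(\gamma)\rangle.\]
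For $n\in A_2$, the \emph{$n$-type} of an ordinal $\gamma<\omega_1$ consists of
\begin{enumerate}[(a)]
\item the truth value of $\gamma\in\Gamma_2$;
\item the sets $\{u\in U_m:u*\gamma\in\bs\}$, for $m\leq n$ in $A_2$;
\item the sequences $\sigma_{m,n}(\gamma)$, for $m<n$.
\end{enumerate}
There are finitely many $n$-types, so they can serve as labels in Corollary \ref{cor labels}. We obtain $\Gamma_3$ and $A_3$ with the following property.
\begin{enumerate}\setcounter{enumi}{2}
\item Let $n\in A_3$ and $\alpha,\beta\in\Gamma_3$. If $\bar\alpha\in F_n(\beta)$ and $h_n(\bar\alpha)=h_n(\alpha)$, then $\bar\alpha$ and $\alpha$ have the same $n$-type.
\end{enumerate}\medskip

\textbf{Step 4.} \emph{Only two copies are needed.}

For $m\in A_3$, let $f_m=\sigma_{m,n}$, where $n$ is the next element of $A_3$. By (F2), this is a monotone system on $(\Gamma_3,A_3)$ with values in $\omega^{<\omega}$. Take $X\subseteq\Gamma_3$ from Lemma \ref{lem width}. Each $f_m[X]$ is finite and has no three pairwise incomparable members. This gives the following.
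\begin{enumerate}\setcounter{enumi}{3}
\item For consecutive $m<n$ in $A_3$, there are $\alpha_0,\alpha_1\in X$ such that every $\sigma_{m,n}(\alpha)$ with $\alpha\in X$ is an initial segment of $\sigma_{m,n}(\alpha_0)$ or of $\sigma_{m,n}(\alpha_1)$.
\end{enumerate}\medskip

\textbf{Step 5.} \emph{The solution.}

By recursion on $n\in A_3$, we choose $u_n\in U_n$ so that for all $\alpha\in X$,
\begin{enumerate}\setcounter{enumi}{4}
\item $u_n*\alpha\in\bs$;
\item $u_m*\alpha\subseteq u_n*\alpha$, if $m$ is the predecessor of $n$ in $A_3$.
\end{enumerate}
Given $n$, pick $\beta\in X$ with $h_n(\beta)$ as large as possible. For $\alpha\in X$, let $\bar\alpha$ be the element of $F_n(\beta)$ with $h_n(\bar\alpha)=h_n(\alpha)$. By (3), $\bar\alpha$ and $\alpha$ have the same $n$-type. If $n=\min A_3$, let $s=\emptyset$. Otherwise let $m$ be the predecessor of $n$ in $A_3$, and put
\[s=\bigcup_{\alpha\in X}u_m*\bar\alpha.\]
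This is the restriction of $u_m\circ h_m$ to a subset of $F_n(\beta)$, and its values are $\leq b_m\leq n$.

We claim that $s\in\bs$. Take $\alpha_0,\alpha_1$ from (4). By (c), for every $\alpha\in X$,
\[h_n[F_m(\bar\alpha)]\subseteq h_n[F_m(\bar\alpha_0)]\cup h_n[F_m(\bar\alpha_1)].\]
Since $h_n$ is one-to-one on $F_n(\beta)$, it follows that $s=(u_m*\bar\alpha_0)\cup(u_m*\bar\alpha_1)$. By (a), both $\bar\alpha_i$ are in $\Gamma_2$. By (b) and (5) for $m$, both $u_m*\bar\alpha_i$ are in $\bs$. So $s\in\bs$ by (2).

Now use (1) to choose $u_n\in U_n$ with $s\subseteq u_n*\beta\in\bs$, and let $\alpha\in X$. The function $u_n*\bar\alpha$ is a restriction of $u_n*\beta$, so it is in $\bs$, and (5) follows by (b). For (6), observe that for any $\gamma$, the inclusion $u_m*\gamma\subseteq u_n*\gamma$ says exactly that $u_n\circ\sigma_{m,n}(\gamma)$ is an initial segment of $u_m$. It holds for $\gamma=\bar\alpha$ because $u_m*\bar\alpha\subseteq s\subseteq u_n*\beta$. So it holds for $\gamma=\alpha$ by (c). This completes the recursion.

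Finally, consider the family $\{u_n*\alpha:n\in A_3,\ \alpha\in X\}\subseteq\bs$. If $\alpha\leq\beta$ are in $X$ and $m\in A_3$, then by (6) and (F3),
\[u_m*\alpha\subseteq u_n*\alpha\subseteq u_n*\beta\quad\text{for all large }n\in A_3.\]
So the family is directed under inclusion. Its union has domain $\omega_1$, by (F3) and the unboundedness of $X$. This union is a solution of $\bs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Proposition \ref{prop solution} and Lemma \ref{lem reduction} show that $\ms{K}_3$ implies $\MA$.

The converse is classical. Let $p_\alpha$ $(\alpha<\omega_1)$ be distinct conditions in a ccc poset. There is a $q$ all of whose extensions are compatible with uncountably many $p_\alpha$. Otherwise some maximal antichain, necessarily countable, would consist of conditions compatible with only countably many $p_\alpha$, which is impossible. Below $q$, apply $\MA$ to the dense sets $\{r\leq q: r\leq p_\alpha\text{ for some }\alpha\geq\beta\}$ for $\beta<\omega_1$. The resulting filter shows that uncountably many $p_\alpha$ form a centered set.
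\end{proof}

\section{Closing remarks}

The construction preserves chain conditions. If the poset $\pp$ in Lemma \ref{lem reduction} has property K, then so do $\bs$, its finite powers, and every poset $\qq$ to which we applied the hypothesis. The same is true with $\sigma$-linked in place of K. To see this for $\qq$, classify $a$ by the number $N$ and the linked pieces containing the $r^i_{a,n}$ for $n\in A\cap N$. Hence, if all posets with property K have property K$_3$, then $\MA$ holds for posets with property K, and likewise for $\sigma$-linked posets. These are the cases $n=2$ of \cite[Theorems 2 and 3]{Peng}. We do not address the cases $n\geq3$, or the consistency results of that paper.

Apart from the last paragraph of the proof of Lemma \ref{lem width}, the argument uses only $\ms{K}_2$. The old problem of whether $\ms{K}_2$ implies $\MA$ (see \cite{TV} and \cite[Section 10]{Peng}) is therefore equivalent to the following one.

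\begin{question}
Does $\ms{K}_2$ imply the conclusion of Lemma \ref{lem width} for every monotone system?
\end{question}

\end{document}
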